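\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\def\<{\langle}
\def\>{\rangle}
\def\P{{\mathbb P}}
\def\E{{\mathbb E}}
\def\R{{\mathbb R}}
\def\D{{\mathbb D}}
\def\T{{\mathbb T}}
\def\cA{{\mathcal A}}
\def\cO{{\mathcal O}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ad}{ad}

\begin{document}
\parindent 0pt
\parskip 3pt

\title{Regularity of Wiener functionals under\\ a H\"ormander condition of arbitrary order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\textbf{Abstract.}
We prove a H\"ormander theorem for general functionals on the Wiener space. The brackets are read off the Malliavin derivatives; they may have any length and may involve the drift. A qualitative form of the condition gives absolute continuity. A quantitative form gives, for a functional with $k$ Malliavin derivatives, a density in $W^{k-1,p}_{loc}$, and this order is optimal. Bally and Caramellino had obtained $W^{k-5,p}$ for brackets of order one. The proof rests on a necessary and sufficient condition for non degeneracy, stated in terms of the rank of the higher Malliavin derivatives.

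\medskip

\textbf{Keywords}: Malliavin calculus; H\"ormander condition; local densities; partition rank; stochastic Volterra equations.

\medskip

\textbf{2020 MSC}: 60H07, 60H30, 60H20.

\section{Introduction}

A diffusion has a smooth density as soon as its vector fields and their iterated Lie brackets span the space. A general functional $F=(F^1,\dots,F^n)$ of a Brownian motion $W=(W^1,\dots,W^d)$ comes with no vector fields. Bally and Caramellino \cite{BC} observed that the first brackets still make sense, as commutators $D^i_TD^j_TF-D^j_TD^i_TF$ of Malliavin derivatives at a fixed time $T$, and they proved a local regularity theorem under the corresponding condition of order one. In this paper we treat the full H\"ormander condition.

Here is the criterion in its simplest form. Suppose that for every multi index $\alpha$ of length $\ell\le m$ the kernel $D^\alpha_{s_1,\dots,s_\ell}F$ has a limit $D^\alpha_TF$ as $s_1<\dots<s_\ell$ increase to $T$. Form the brackets
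\begin{gather*}
D_T^{[i]}F=D^i_TF,\qquad D_T^{[i,j]}F=D_T^{(i,j)}F-D_T^{(j,i)}F,\\
D_T^{[i,j,k]}F=D_T^{(i,j,k)}F-D_T^{(i,k,j)}F-D_T^{(j,k,i)}F+D_T^{(k,j,i)}F,
\end{gather*}
and so on, and set
\begin{equation}\label{intro}
\lambda_m(T)=\inf_{|\xi|=1}\ \sum_{1\le|\alpha|\le m}\<D_T^{[\alpha]}F,\xi\>^2 .
\end{equation}
The case $m=2$ is the condition of \cite{BC}. We prove the following.
\begin{itemize}
\item If $F\in\D^{m,2}$ and the limits exist in probability, in an averaged sense, then the law of $F$ on $\{\lambda_m(T)>0\}$ is absolutely continuous. No rate of convergence is needed.
\item If $F\in\D^{k,\infty}$ with $k\geq m+1$, the limits are reached in all $L^p$ at some H\"older rate, however small, and $1/\lambda_m(T)$ has all moments on $\{F\in\cO\}$, then $F$ has a density in $\cap_pW^{k-1,p}_{loc}(\cO)$.
\item The order $k-1$ cannot be improved, and the H\"older rate cannot be replaced by any slower rate of convergence in $L^p$.
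\end{itemize}
The general statement also allows brackets with the drift, which appear when the kernels have a Taylor expansion in time. It therefore contains the classical H\"ormander theorem for diffusions. It also sharpens the theorem of \cite{BC} in its own setting: the density gains four derivatives, the growth condition on the coefficients disappears, and the hypothesis used there for absolute continuity already gives a density in $W^{4,p}_{loc}$.

The proof has two parts. We first show that the Malliavin matrix degenerates exactly when, in some direction $\xi$, all the tensors $D^\ell\<F,\xi\>$, $\ell\le m$, are close to short sums of products. The quantitative part of this criterion uses a structure theorem of Kane \cite{Ka} on Gaussian polynomials. We then show that a non zero bracket keeps the corresponding derivative away from such sums. For this we use an estimate of Kusuoka and Stroock \cite{KS} on iterated integrals.

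Section \ref{sect-main} states and proves the main result, Theorem \ref{main}, together with the rank criterion, Theorem \ref{rank}. Section \ref{sect-ex} applies it to stochastic Volterra equations and to diffusions. Two small ball estimates are collected in Appendix \ref{app}.

To our knowledge, \cite{BC} is the only earlier bracket criterion for general Wiener functionals. Brackets of all orders have been treated for particular non Markovian equations. Chhaibi and Ekren \cite{CE} consider discrete delays; their condition includes additional ``semi-brackets'', which we do not discuss. Ohashi, Russo and Shamarova \cite{ORS} consider path dependent coefficients which are differentiable in time. For Markovian coefficients which are irregular in time, see Cattiaux and Mesnager \cite{CM} and Krylov \cite{Kr}. The principle that a polynomial of high rank is well distributed goes back to Birch \cite{Bi} and Schmidt \cite{Sc}, and \cite{Ka} is its Gaussian form. Herry, Malicet and Poly \cite{HMP1,HMP2} control the negative moments of $|DF|$ through the spectrum of $D^2F$, and the case $m=2$ of Theorem \ref{rank} is a result of that kind. The new points here are the rank criterion for derivatives of any order of a non polynomial vector, and its link with Lie brackets. Because of this link, the brackets without drift require no expansion in time.

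\section{Local densities: existence and regularity}\label{sect-main}

We use the notation of Nualart \cite{N}. Let $W$ be a $d$ dimensional Brownian motion on $[0,T_0]$, let $H=L^2([0,T_0];\R^d)$, and put $\D^{k,\infty}=\cap_p\D^{k,p}$. The derivative $D^\ell G$ of a real functional is a symmetric element of $H^{\otimes\ell}$, with kernels $D^\alpha_{s_1,\dots,s_\ell}G=D^{\alpha_\ell}_{s_\ell}\cdots D^{\alpha_1}_{s_1}G$. Hilbert norms are denoted by $|\cdot|$ and $L^p(\Omega)$ norms by $\|\cdot\|_p$. We write $\sigma_F$ for the Malliavin matrix of $F=(F^1,\dots,F^n)$ and $\lambda_F$ for its smallest eigenvalue. A quantity is $O(\delta^\infty)$ if it is $O(\delta^p)$ for every $p$ as $\delta\to0$.

Let $\alpha=(\alpha_1,\dots,\alpha_r)$ be a word in the letters $0,1,\dots,d$, where $0$ stands for time. We denote by $\#\alpha$ the number of its non zero letters, and by $\|\alpha\|=2r-\#\alpha$ its weight. Let $\T_w$ be the algebra of non commutative polynomials in $e_0,\dots,e_d$ in which the monomials $e_\alpha=e_{\alpha_1}\cdots e_{\alpha_r}$ of weight larger than $w$ are set to zero. We put
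\[
e_{[\alpha]}=[e_{\alpha_1},[e_{\alpha_2},\dots,[e_{\alpha_{r-1}},e_{\alpha_r}]\dots]],\qquad
\cA_{\ell,w}=\{\alpha:\ \#\alpha\geq\ell,\ \|\alpha\|\le w,\ \alpha_r\neq0\}.
\]
Given an interval $J=[t_0,t_0+h]$ and $s\in J$, we define, with $dW^0_u=du$ and $S^\emptyset_s=1$,
\begin{equation}\label{U}
S^\beta_s=\int_{t_0<u_1<\dots<u_r<s}\circ\, dW^{\beta_1}_{u_1}\cdots\circ dW^{\beta_r}_{u_r},\qquad
U^i_s=\sum_\beta S^\beta_s\,e_{[\beta i]}\in\T_w .
\end{equation}
Here $i\in\{1,\dots,d\}$, and $\beta i$ is the concatenated word.

Let $1\le\ell\le w$. An \emph{expansion of type $(\ell,w)$} consists of the following data.
\begin{itemize}
\item A family of windows, either $J_\delta=[T-\delta,T]$ or $J_\delta=[T,T+\delta]$, contained in $[0,T_0]$ for small $\delta$.
\item For each small $\delta\le1$, a random linear map $a=a(\delta):\T_w\to\R^n$.
\end{itemize}
No adaptedness or integrability is required of $a$. The \emph{brackets} of the expansion are the vectors $[a]_\alpha=a(e_{[\alpha]})$, $\alpha\in\cA_{\ell,w}$. Its \emph{error} $\varepsilon(\delta)$ is given by
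\begin{equation}\label{error}
\varepsilon(\delta)^2=\frac1{\delta^{w}}\sum_{\alpha\in\{1,\dots,d\}^\ell}\ \int_{s_1<\dots<s_\ell,\ s_i\in J_\delta}
\big|D^\alpha_{s_1,\dots,s_\ell}F-a\big(U^{\alpha_1}_{s_1}\cdots U^{\alpha_\ell}_{s_\ell}\big)\big|^2ds ,
\end{equation}
where $U$ is built on $J_\delta$.

We fix finitely many expansions, indexed by $\nu=1,\dots,K$. They have types $(\ell_\nu,w_\nu)$, coefficients $a_\nu$ and errors $\varepsilon_\nu$, and their times $T$ may differ. We set $m=\max_\nu\ell_\nu$ and
\begin{equation}\label{lambda}
\lambda(\delta)=\inf_{|\xi|=1}\sum_{\nu=1}^K\ \sum_{\alpha\in\cA_{\ell_\nu,w_\nu}}\<[a_\nu]_\alpha,\xi\>^2,\qquad
\rho(\delta)=\frac{\max_\nu\varepsilon_\nu(\delta)}{\sqrt{\lambda(\delta)}},
\end{equation}
with $\rho(\delta)=\infty$ when $\lambda(\delta)=0$.

\begin{theorem}\label{main}
\textbf{A.} Let $F\in(\D^{m,2})^n$ and let $E$ be an event. Suppose that for some sequence $\delta_j\to0$ one has $\P(E\cap\{\rho(\delta_j)>t\})\to0$ for every $t>0$. Then $\det\sigma_F>0$ a.s.\ on $E$, and the law of $F$ under $1_E\,d\P$ is absolutely continuous.

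\smallskip

\textbf{B.} Let $F\in(\D^{k,\infty})^n$ with $k\geq m+1$, and let $\cO\subset\R^n$ be open. Suppose that
\begin{equation}\label{hyp}
\begin{array}{rll}
i)&\P(F\in\cO,\ \rho(\delta)>t)=O(\delta^\infty)&\mbox{for every fixed }t>0,\\[2pt]
ii)&\P(F\in\cO,\ \lambda(\delta)<\delta^L)=O(\delta^\infty)&\mbox{for some }L>0.
\end{array}
\end{equation}
Then $\E(1_{\{F\in\cO\}}(\det\sigma_F)^{-p})<\infty$ for every $p$, and the law of $F$ has on $\cO$ a density
\[
p_F\in\bigcap_{1\le p<\infty}W^{k-1,p}_{loc}(\cO).
\]
\end{theorem}

\begin{remark}\label{rem-types}
For the type $(\ell,\ell)$ one has $U^{\alpha_1}_{s_1}\cdots U^{\alpha_\ell}_{s_\ell}=e_\alpha$. So (\ref{error}) is just the mean square distance, on the ordered simplex, between the kernel $D^\alpha F$ and the constant $a(e_\alpha)$. Taking the types $(1,1),\dots,(m,m)$ and $a(e_\alpha)=D^\alpha_TF$ gives $\lambda(\delta)=\lambda_m(T)$, as in (\ref{intro}).

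For the type $(1,w)$, (\ref{error}) compares $D^i_sF$ with the stochastic Taylor polynomial $\sum_\beta S^\beta_s[a]_{\beta i}$. Then all the brackets of the parabolic H\"ormander condition up to weight $w$ are available. The other types lie in between: the more derivatives one looks at, the less regularity in time one needs.
\end{remark}

\begin{remark}\label{rem-rate}
Suppose that for some $\kappa>0$ and every $p$ one has
\[
\|\varepsilon_\nu(\delta)\|_p=O(\delta^\kappa)\quad\mbox{for all }\nu,\qquad \E\big(1_{\{F\in\cO\}}\lambda(\delta)^{-p}\big)=O(1).
\]
Then (\ref{hyp}) holds. Indeed, on $\{F\in\cO\}$ and outside an event of probability $O(\delta^\infty)$, we have $\varepsilon_\nu\le\delta^{3\kappa/4}$ and $\lambda\geq\delta^\kappa$. If $\lambda(\delta)$ is bounded below by a constant on $\{F\in\cO\}$, one may also add to the errors any deterministic quantity which tends to zero.
\end{remark}

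We now specialize to the setting of \cite{BC}. Let $J_\delta=[T-\delta,T]$, and let $\E_{T,\delta}$ be the conditional expectation given the increments of $W$ outside $J_\delta$. Given random vectors $a_i(\delta)$ and $a_{i,j}(\delta)$, the types $(1,1)$ and $(2,2)$ yield
\[
\lambda(\delta)=\inf_{|\xi|=1}\Big(\sum_i\<a_i,\xi\>^2+\sum_{i,j}\<a_{i,j}-a_{j,i},\xi\>^2\Big).
\]

\begin{corollary}\label{cor}
Let $F\in(\D^{k,\infty})^n$, $k\geq3$. Suppose that for some $q>6$ the $L^q([0,T_0]^3)$ norms of the kernels of $D^3F$ have moments of all orders. Suppose that for some $\kappa>0$ the random variables
\begin{gather*}
\Big(\frac1\delta\int_{J_\delta}|\E_{T,\delta}D^i_sF-a_i|^2ds\Big)^{1/2},\\
\Big(\frac1{\delta^2}\int_{T-\delta<s_1<s_2<T}|\E_{T,\delta}D^{(i,j)}_{s_1,s_2}F-a_{i,j}|^2ds\Big)^{1/2}
\end{gather*}
are $O(\delta^\kappa)$ in every $L^p$. Suppose finally that $\P(|F-y|\le r,\ \lambda(\delta)<\lambda_*)=O(\delta^\infty)$ for some $\lambda_*>0$. Then $p_F\in\cap_pW^{k-1,p}_{loc}(B_r(y))$.
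\end{corollary}

Up to the order of the indices $i,j$, the hypotheses of either part of \cite[Theorem 2.1]{BC} imply these. That theorem also requires $k\geq5$, a rate better than $\delta^{1/2}$ for the first variable, and measurability and growth conditions on $a$. To obtain $W^{k-5,p}(B_{r/2}(y))$, it needs $L^q$ bounds for all $q$ on the derivatives of orders $3$ to $k$.

\begin{proposition}\label{sharp}
Let $n=d=1$.

\smallskip

\textbf{A.} For each $k\geq2$ there is $F\in\D^{k,\infty}$ which satisfies (\ref{hyp}) with $m=1$ and $\cO=\R$, and whose density is not of class $C^{k-1+s}$ on any interval, for any $s\in(0,1)$. For $k\geq3$ it also satisfies the hypotheses of Corollary \ref{cor}.

\smallskip

\textbf{B.} Let $\omega:(0,1)\to(0,1]$ be non decreasing, and suppose that there is no $\kappa>0$ with $\omega(\delta)=O(\delta^\kappa)$. Then there are $F\in\cap_k\D^{k,\infty}$ and an expansion of type $(1,1)$ with $\lambda(\delta)=1$ and $\|\varepsilon(\delta)\|_p=O(\omega(\delta))$ for every $p$, such that the density of $F$ is not in $L^p$ near the origin, for any $p>1$.
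\end{proposition}

\begin{remark}
We do not know whether $k\geq m+1$ can be relaxed to $k\geq\max(m,2)$ in Theorem \ref{main} B. Nor do we claim that $q>6$ is optimal in Corollary \ref{cor}; this condition serves only to remove the conditional expectations.
\end{remark}

Theorem \ref{main} is proved in Section \ref{sect-proof}, and the other two statements in Section \ref{sect-compl}.

\subsection{Plan of the proof}

Suppose that $G=\varphi(G_1,\dots,G_r)$ and that $\nabla\varphi$ vanishes at the point $(G_1,\dots,G_r)$. Then $DG=0$. The higher derivatives of $G$ need not vanish, but by the chain rule they are sums of boundedly many products of derivatives of the $G_i$. Theorem \ref{rank} below says that this kind of structure is the only source of degeneracy.

Products of iterated integrals are given by shuffles, and shuffles are annihilated by Lie elements (Ree \cite{Re}). One therefore expects a non zero bracket to be incompatible with such a decomposition. Lemmas \ref{decomp} to \ref{key} prove this in a form which is stable under small errors. On a single window, the stability constant is random and may be small with a fixed probability. To obtain all negative moments, we use the independence of the increments over many dyadic scales.

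\subsection{A rank criterion}

For $\ell\geq2$, let $\Sigma_R=\Sigma_R^\ell\subset H^{\otimes\ell}$ be the set of sums of at most $R$ tensors of the form
\[
(h_1,\dots,h_\ell)\mapsto P\big((h_i)_{i\in I}\big)\,Q\big((h_i)_{i\notin I}\big),\qquad\emptyset\neq I\subsetneq\{1,\dots,\ell\},
\]
where $P$ and $Q$ are Hilbert--Schmidt multilinear forms and $I$ may vary from term to term. These are the tensors of partition rank at most $R$, in the terminology of Naslund \cite{Na}. We put $\Sigma^1_R=\{0\}$. Each $\Sigma_R$ is stable under multiplication by scalars, and $\Sigma_R+\Sigma_{R'}\subset\Sigma_{R+R'}$. For a given $m\geq1$ we define
\begin{equation}\label{mu}
\mu_R=\inf_{|\xi|=1}\ \max_{1\le\ell\le m}\ \dist\Big(\sum_i\xi_iD^\ell F^i,\ \Sigma^\ell_R\Big).
\end{equation}

\begin{theorem}\label{rank}
\textbf{A.} If $F\in(\D^{m,2})^n$ and $R\geq n2^{m-1}$, then $\{\det\sigma_F=0\}=\{\mu_R=0\}$ almost surely.

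\smallskip

\textbf{B.} Let $F\in(\D^{m+1,\infty})^n$. For every $p$ there are $R$ and $C$ such that
\begin{equation}\label{rank-est}
\P\big(\lambda_F\le\tau^{2m},\ \mu_R\geq\sqrt\tau\,\big)\le C\tau^p,\qquad0<\tau<1.
\end{equation}
Consequently, for any event $E$, the variable $1_E(\det\sigma_F)^{-1}$ has all moments if and only if $1_E\,\mu_R^{-1}$ has all moments for every $R$.
\end{theorem}

We need two tools. The first is the Maurey--Pisier inequality \cite{Pi}. Let $Z$ be an independent copy of $W$, let $X\in\D^{1,p}$ be Hilbert valued, and let $p\geq2$ and $0\le\vartheta\le\pi/2$. Then
\begin{equation}\label{MP}
\|X(W\cos\vartheta+Z\sin\vartheta)-X(W)\|_p\le C_p\,\vartheta\,\|DX\|_p,\qquad\|X-\E X\|_p\le C_p\|DX\|_p .
\end{equation}
The first bound follows by differentiating in $\vartheta$, and the second from the case $\vartheta=\pi/2$. The other tool is the following result (Proposition 11 in the arXiv version of \cite{Ka}).

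\begin{theorem}[Kane]\label{Kane}
Let $\ell\geq2$ and $c,N>0$. There are $k_0$ and $C$, depending only on $\ell,c,N$, with the following property. Let $Q$ be a polynomial of degree $\ell$ in a standard Gaussian vector of any dimension, such that $\E Q^2\le1$ and $\P(|\nabla Q|<\epsilon)>\epsilon^N$. Then there are polynomials $f_i,g_i$, $i\le k_0$, of degrees less than $\ell$ and with $\deg f_i+\deg g_i=\ell$, such that the projection of $Q-\sum_if_ig_i$ on the $\ell$-th chaos has $L^2$ norm at most $C\epsilon^{1-c}$.
\end{theorem}

By the Leibniz rule, $D^\ell(f_ig_i)\in\Sigma_{2^\ell}$. Moreover, for a polynomial $P$ of degree at most $\ell$, the projection on the $\ell$-th chaos has norm $|D^\ell P|/\sqrt{\ell!}$. Hence there are $R$ and $C$, depending only on $\ell,c,N$, such that
\begin{equation}\label{Kane2}
\E Q^2\le1\ \mbox{ and }\ \dist(D^\ell Q,\Sigma_R)>C\epsilon^{1-c}\quad\Longrightarrow\quad\P(|DQ|<\epsilon)\le\epsilon^N .
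\end{equation}
This remains true for every $Q$ in the sum of the Wiener chaoses of order at most $\ell$. To see it, condition on the first $j$ coordinates in an orthonormal basis of $H$. The resulting polynomials $Q_j$ satisfy $\E Q_j^2\le1$, $D^\ell Q_j\to D^\ell Q$, and $DQ_j\to DQ$ in $L^2$. Then apply Fatou's lemma.

\medskip

\textbf{Proof of Theorem \ref{rank}.}
The term $\ell=1$ in (\ref{mu}) gives $\mu_R\geq\sqrt{\lambda_F}$, and we have $\lambda_F^n\le\det\sigma_F\le\lambda_F|DF|^{2(n-1)}$. So it remains to prove that $\mu_R=0$ on $\{\det\sigma_F=0\}$, and to prove (\ref{rank-est}).

\smallskip

\textbf{A.} Let $\mathcal L^0$ be the class of all Hilbert valued random variables, and let $\mathcal L^r$ consist of the $X\in\D^{1,2}_{loc}$ with $DX\in\mathcal L^{r-1}$. By smooth truncation, every element of $\D^{1,2}_{loc}$ has a localizing sequence of bounded variables. Hence these classes are stable under bounded bilinear maps, and the Leibniz rule holds. In particular $DF$ and all polynomials in the entries of $\sigma_F$ belong to $\mathcal L^{m-1}$.

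For $0\le r<n$ let $P_r(\sigma)=\sum_{i=0}^r(-1)^i\chi_{r-i}(\sigma)\sigma^i$, where $\chi_j(\sigma)$ is the $j$-th elementary symmetric function of the eigenvalues of $\sigma$. The entries of $P_r(\sigma)$ are polynomials in those of $\sigma$. If $\sigma\geq0$ has rank $r$, then $P_r(\sigma)$ is a positive multiple of the projection on $\ker\sigma$. Taking columns, we cover $\{\det\sigma_F=0\}$ by finitely many events $E'$, on each of which some vector $\xi\in\mathcal L^{m-1}$ is non zero and satisfies $\sum_i\xi_iDF^i=0$.

By the local property of $D$ (\cite[Proposition 1.3.16]{N}), the derivatives of $\sum_i\xi_iDF^i$ up to order $m-1$ vanish a.s.\ on $E'$. Thus, on $E'$ and for $\ell\le m$,
\[
\sum_i\xi_iD^\ell F^i(h_1,\dots,h_\ell)=-\sum_i\ \sum_{\emptyset\neq I\subset\{1,\dots,\ell-1\}}D^{|I|}\xi_i\big((h_j)_{j\in I}\big)\,D^{\ell-|I|}F^i\big((h_j)_{j\notin I}\big).
\]
The right hand side belongs to $\Sigma_{n2^{m-1}}$. Dividing by $|\xi|$, we get $\mu_R=0$ on $E'$.

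\smallskip

\textbf{B.} It suffices to consider small $\tau$.

\textbf{Step 1: one direction.} Fix a unit vector $\xi$, an integer $2\le\ell\le m$ and $N>0$. Let $R$ be given by (\ref{Kane2}) with $c=1/(4\ell+4)$. Put $G=\<F,\xi\>$ and
\[
A=\{|DG|\le2\tau^m,\ \dist(D^\ell G,\Sigma_R)\geq\sqrt\tau\}.
\]
We claim that $\P(A)^2\le\tau^N+O(\tau^\infty)$, uniformly in $\xi$.

Let $W'=\sqrt{1-\tau^2}\,W+\tau Z$, which is a Brownian motion. Let $(P_t)$ be the Ornstein--Uhlenbeck semigroup and define $t$ by $e^{-t}=\sqrt{1-\tau^2}$. Viewing $A$ as a set of paths, we have
\begin{equation}\label{CS}
\P(W\in A,\ W'\in A)=\E(1_AP_t1_A)=\E\big((P_{t/2}1_A)^2\big)\geq\P(A)^2 .
\end{equation}
We freeze $W$ and regard $Y=G(W')$ as a functional of $Z$. The subscript $Z$ will indicate operations in this variable. Then $D_Z^rY=\tau^r(D^rG)(W')$ for $r\le\ell+1$. Let $Q$ be the projection of $Y$ on the chaoses of order at most $\ell$ in $Z$. We have
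\[
\E_ZQ^2\le\E_ZY^2,\qquad D^\ell_ZQ=\tau^\ell\,\E_Z\big((D^\ell G)(W')\big),
\]
and $\E_ZD_Z^r(Y-Q)=0$ for $r\le\ell$. Applying the second inequality in (\ref{MP}) $\ell$ times, and then the first one, we find for every $p\geq2$
\[
\|D_Z(Y-Q)\|_p\le C\|D_Z^{\ell+1}Y\|_p\le C\tau^{\ell+1},\qquad\|\tau^{-\ell}D^\ell_ZQ-D^\ell G\|_p\le C\tau .
\]
So, outside an event of probability $O(\tau^\infty)$,
\begin{equation}\label{three}
\E_ZQ^2\le\tau^{-1/4},\qquad|\tau^{-\ell}D^\ell_ZQ-D^\ell G|\le\tfrac12\sqrt\tau,\qquad|D_Z(Y-Q)|\le\tau^{\ell+7/8}.
\end{equation}
The first two conditions depend on $W$ only.

Put $\tilde Q=\tau^{1/8}Q$ and $\epsilon=3\tau^{\ell+1}$. If $W\in A$ and the first two conditions hold, then $\E_Z\tilde Q^2\le1$ and
\[
\dist(D_Z^\ell\tilde Q,\Sigma_R)\geq\tfrac12\tau^{\ell+5/8}>C\epsilon^{1-c},
\]
because $(\ell+1)(1-c)=\ell+3/4$. By (\ref{Kane2}), $\P_Z(|D_Z\tilde Q|<\epsilon)\le\epsilon^N\le\tau^N$. On the other hand, if $W'\in A$ then $|D_ZY|\le2\tau^{m+1}$, and the third condition in (\ref{three}) gives $|D_Z\tilde Q|<\epsilon$. Hence the left hand side of (\ref{CS}) is at most $\tau^N+O(\tau^\infty)$, which proves the claim.

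\textbf{Step 2: all directions.} We take $R$ large enough to serve for every $\ell\le m$. Choose a $\tau^{m+1}$-net of the unit sphere with $O(\tau^{-(m+1)n})$ points. The event $\{|DF|>1/\tau\}$ has probability $O(\tau^\infty)$. Outside it, if $\lambda_F\le\tau^{2m}$, some point $\xi$ of the net satisfies $|D\<F,\xi\>|\le2\tau^m$. If moreover $\mu_R\geq\sqrt\tau$, then $\dist(D^\ell\<F,\xi\>,\Sigma_R)\geq\sqrt\tau$ for some $\ell\le m$, and $\ell\neq1$ since $2\tau^m<\sqrt\tau$. Summing the bound of Step 1 over $\xi$ and $\ell$, with $N=2p+2(m+1)n$, we obtain (\ref{rank-est}). $\square$

\subsection{Brackets and rank}

We fix a type $(\ell,w)$ and an interval $J=[t_0,t_0+h]$, and we write $\cA=\cA_{\ell,w}$ and $H_J=L^2(J;\R^d)$. Tensors over $H_J$ are viewed as kernels in variables $x=(s,i)\in J\times\{1,\dots,d\}$, and we write $U(x)=U^i_s$ and $D_x=D^i_s$.

Let $\Theta_r(x_1,\dots,x_r)\in\T_w$ be the product of $U(x_1),\dots,U(x_r)$, arranged so that the times increase from left to right, with $\Theta_0=1$. For $\alpha=\beta j\in\cA$ we define a random tensor $M^\alpha\in H_J^{\otimes\ell}$ by
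\[
M^{\beta j}\big(x_1,\dots,x_{\ell-1},(s,i)\big)=1_{\{i=j\}}\,D_{x_1}\cdots D_{x_{\ell-1}}S^\beta_s .
\]

The signature $S_s=\sum_\beta S^\beta_se_\beta$ is invertible in $\T_w$ and solves $dS=\sum_{i=0}^dSe_i\circ dW^i$. Therefore $d(SzS^{-1})=\sum_iS[e_i,z]S^{-1}\circ dW^i$ for $z\in\T_w$. Iterating, we get
\begin{equation}\label{Ad}
S_szS_s^{-1}=\sum_\beta S^\beta_s\,\ad_{e_{\beta_1}}\cdots\ad_{e_{\beta_r}}z,\qquad\mbox{and in particular}\quad U^i_s=S_se_iS_s^{-1}.
\end{equation}

\begin{lemma}\label{decomp}
Let $R_1\geq2^{\ell-1}\dim\T_w$. Almost surely, for every linear form $b$ on $\T_w$,
\[
b(\Theta_\ell)-\sum_{\alpha\in\cA}b(e_{[\alpha]})\,M^\alpha\in\Sigma_{R_1}.
\]
\end{lemma}

\textbf{Proof.} For $u<s$ one has $D^i_uS_s=S_ue_iS_u^{-1}S_s=U^i_uS_s$. Hence $D_xU(y)=[U(x),U(y)]$ if the time of $x$ precedes that of $y$, and $D_xU(y)=0$ otherwise. We differentiate in decreasing order of the times and use the Jacobi identity. When the times of $x_1,\dots,x_r,y$ are increasing, this gives
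\[
D_{x_1}\cdots D_{x_r}U(y)=\ad_{U(x_1)}\cdots\ad_{U(x_r)}U(y).
\]
The derivative vanishes if some $x_i$ is later than $y$.

In any associative algebra, induction on $r$ shows that
\[
u_1\cdots u_rv=\sum_{I\subset\{1,\dots,r\}}\Big(\Big(\prod_{i\in I}\ad_{u_i}\Big)v\Big)\prod_{i\notin I}u_i ,
\]
where both products are taken in increasing order. We apply this with $v=U(y)$ and with the factors of $\Theta_\ell$ which precede $U(y)$, and we multiply on the right by the remaining factors. We obtain
\[
\Theta_\ell(x_1,\dots,x_{\ell-1},y)=\sum_{I\subset\{1,\dots,\ell-1\}}\Big(\Big(\prod_{i\in I}D_{x_i}\Big)U(y)\Big)\,\Theta_{\ell-1-|I|}\big((x_i)_{i\notin I}\big).
\]
By (\ref{U}), the term $I=\{1,\dots,\ell-1\}$ equals $\sum_{\alpha\in\cA}M^\alpha e_{[\alpha]}$, since $D^{\ell-1}S^\beta_s=0$ when $\#\beta<\ell-1$. In each other term we expand the last factor in the basis of $\T_w$ and apply $b$. This gives at most $\dim\T_w$ products of a function of $(x_i)_{i\notin I}$ with a function of the remaining variables. $\square$

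\medskip

We now define
\[
\Delta_R(J)=\min_{c\in\R^\cA,\ |c|=1}\ \dist\Big(\sum_{\alpha\in\cA}c_\alpha h^{-\|\alpha\|/2}M^\alpha,\ \Sigma_R\Big).
\]

\begin{lemma}\label{positive}
The variable $\Delta_R(J)$ depends only on the increments of $W$ in $J$, its law does not depend on $J$, and $\Delta_R(J)>0$ almost surely.
\end{lemma}

\textbf{Proof.} The isometry $f\mapsto\sqrt h\,f(t_0+h\,\cdot)$ from $H_J$ to $H_{[0,1]}$ preserves $\Sigma_R$. It maps $h^{-\|\alpha\|/2}M^\alpha$ to the tensor $M^\alpha$ of the rescaled Brownian motion. So we may assume that $J=[0,1]$.

Let $Z_1,\dots,Z_{\ell-1}$ be independent copies of $W$, and let $B=(W,Z_1,\dots,Z_{\ell-1})$, a Brownian motion of dimension $\ell d$. For $M\in H_J^{\otimes\ell}$, let $M(Z)\in H_J$ be the Wiener integral of $M$ against $Z_1,\dots,Z_{\ell-1}$ in its first $\ell-1$ variables. We claim that
\begin{equation}\label{polar}
M^{\beta j}(Z)(s,i)=1_{\{i=j\}}\sum_{\gamma\in\Gamma(\beta)}S^\gamma_s(B).
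\end{equation}
Here $S^\gamma(B)$ denotes the iterated integrals of $B$. The set $\Gamma(\beta)$ consists of the words obtained from $\beta$ by choosing $\ell-1$ distinct positions with non zero letters, in order, and replacing $W$ by $Z_r$ at the $r$-th chosen position.

For dyadic piecewise linear approximations of the paths, (\ref{polar}) follows from multilinearity: both sides are the coefficient of $\theta_1\cdots\theta_{\ell-1}$ in the iterated integral of $W+\sum_r\theta_rZ_r$. The approximating iterated integrals converge in $L^2$ and stay in a fixed finite sum of chaoses. So their derivatives converge as well, and (\ref{polar}) follows.

The sets $\Gamma(\beta)$ are disjoint, and they are non empty for $\beta j\in\cA$. Let $\Xi$ be the variable of Lemma \ref{KSlemma} for the process $B$, and put $M_c=\sum_\alpha c_\alpha M^\alpha$. Then (\ref{polar}) gives $|M_c(Z)|^2\geq\Xi$ for all unit vectors $c$. For almost every $W$ we have $\E_Z\Xi^{-p}<\infty$ for all $p$. For such $W$ and every unit vector $c$,
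\[
\P_Z(|M_c(Z)|\le t)=O(t^\infty).
\]
By Lemma \ref{lowrank}, $M_c$ is not in the closure of $\Sigma_R$. Since the unit sphere is compact, $\Delta_R(J)>0$. $\square$

\medskip

We return to the $K$ expansions of Theorem \ref{main}, and we put $\bar w=\max_\nu w_\nu$ and $R_1=2^{m-1}\dim\T_{\bar w}$. Let $J'_{\nu,\delta}$ be the half of the $\nu$-th window which is farther from $T$, that is, $[T-\delta,T-\delta/2]$ or $[T+\delta/2,T+\delta]$. We write $\Delta^\nu_R(\delta)=\Delta_{R+R_1}(J'_{\nu,\delta})$, computed for the type $(\ell_\nu,w_\nu)$.

Let $t_1$ be the left endpoint of $J'_{\nu,\delta}$, and let $S$ be built on the whole window. We denote by $\Omega_\delta$ the event that $\sum_{0<\|\beta\|\le\bar w}|S^\beta_{t_1}|\le1/2$ for every $\nu$. By scaling, $\P(\Omega_\delta^c)=O(\delta^\infty)$.

\begin{lemma}\label{key}
Let $F\in(\D^{m,2})^n$. There is $c_1>0$, depending only on $K$ and $\bar w$, such that for all $R$, $t>0$ and small $\delta$,
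\[
\mu_R\geq c_1t\,\delta^{\bar w/2}\sqrt{\lambda(\delta)}\quad\mbox{a.s.\ on}\quad\Omega_\delta\cap\{\rho(\delta)\le c_1t\}\cap\{\min_\nu\Delta^\nu_R(\delta)\geq t\}.
\]
\end{lemma}

\textbf{Proof.} The argument is pathwise. For a linear form $b$, write $[b]=(b(e_{[\alpha]}))_{\alpha\in\cA}$. Let $\xi$ be a unit vector. By (\ref{lambda}) there is $\nu$ such that $b=\<a_\nu(\cdot),\xi\>$ satisfies $|[b]|^2\geq\lambda(\delta)/K$. We drop the index $\nu$.

Let $S',U',\Theta'$ be built on $J'$. For $s\in J'$ we have $S_s=S_{t_1}S'_s$, so $U^i_s=S_{t_1}U'^i_sS_{t_1}^{-1}$. Therefore the restriction of $b(\Theta_\ell)$ to $J'$ equals $b'(\Theta'_\ell)$, where $b'(z)=b(S_{t_1}zS_{t_1}^{-1})$. By (\ref{Ad}),
\[
b'(e_{[\alpha]})=\sum_\beta S^\beta_{t_1}\,b(e_{[\beta\alpha]}).
\]
For $\alpha\in\cA$, either $\beta\alpha\in\cA$ or $e_{[\beta\alpha]}=0$. Hence $|[b']-[b]|\le|[b]|/2$ on $\Omega_\delta$.

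Lemma \ref{decomp} and the definition of $\Delta$ now give
\[
\dist(b'(\Theta'_\ell),\Sigma_R)\geq\Delta_{R+R_1}(J')\,(\delta/2)^{w/2}\,|[b']|\geq c_0t\,\delta^{w/2}\sqrt{\lambda(\delta)},
\]
with $c_0=2^{-1-\bar w/2}K^{-1/2}$. Restriction to $J'$ is an orthogonal projection which preserves $\Sigma_R$. By (\ref{error}) and symmetry, the restriction of $\sum_i\xi_iD^\ell F^i$ is within $\sqrt{\ell!}\,\delta^{w/2}\varepsilon(\delta)$ of $b'(\Theta'_\ell)$. Thus
\[
\dist\Big(\sum_i\xi_iD^\ell F^i,\Sigma_R\Big)\geq\delta^{w/2}\sqrt{\lambda(\delta)}\,\big(c_0t-\sqrt{\bar w!}\,\rho(\delta)\big),
\]
and we take $c_1=c_0/(2\sqrt{\bar w!})$. $\square$

\subsection{Localization}

The next lemma is a local form of a known criterion (see Shigekawa \cite{Sh} and Bally and Caramellino \cite{BCR}). We include the proof in order to keep track of the number of derivatives.

\begin{lemma}\label{local}
Let $F\in(\D^{k,\infty})^n$ with $k\geq2$, and suppose that $1_{\{F\in\cO\}}(\det\sigma_F)^{-1}$ has all moments. Then $F$ has on $\cO$ a density $p_F\in\cap_pW^{k-1,p}_{loc}(\cO)$.
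\end{lemma}

\textbf{Proof.} The density exists by the Bouleau--Hirsch theorem \cite{BH}, which states that for $F\in(\D^{1,2})^n$ the law of $F$ on $\{\det\sigma_F>0\}$ is absolutely continuous.

Let $\varphi,\psi\in C_c^\infty(\cO)$, with $\psi=1$ on the support of $\varphi$. The matrices $\psi(F)(\sigma_F+\epsilon I)^{-1}$ are bounded in every $\D^{k-1,p}$ as $\epsilon\to0$, since they and their derivatives vanish outside $\{F\in\cO\}$. So their limit $\Gamma=\psi(F)\sigma_F^{-1}$ is in $\D^{k-1,\infty}$.

Let $V\in\D^{r,\infty}$, $1\le r\le k-1$, vanish outside $\{F\in\operatorname{supp}\varphi\}$. With $D^*$ the divergence, we have for every test function $f$
\[
\E(\partial_if(F)V)=\E\big(f(F)H_i(V)\big),\qquad H_i(V)=D^*\Big(V\sum_j\Gamma^{ij}DF^j\Big)\in\D^{r-1,\infty}.
\]
By the local property of $D^*$, the variable $H_i(V)$ vanishes outside the same event. Starting from $V=\varphi(F)$, we can integrate by parts $k-1$ times. Hence, for $|\beta|\le k-1$,
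\begin{equation}\label{weights}
\partial^\beta(\varphi p_F)=\E(H_\beta\mid F=\cdot\,)\,p_F ,
\end{equation}
where $H_\beta$ has all moments and vanishes outside $\{F\in\operatorname{supp}\varphi\}$.

The right hand side of (\ref{weights}) is in $L^1$. If $p_F\in L^r_{loc}(\cO)$ for some $r>1$, H\"older's inequality shows that it is in $L^{r'}$ for every $1\le r'<r$. Taking $|\beta|=1$ and using the Sobolev embedding, we can therefore decrease $1/r$ by almost $1/n$ at each step, starting from $r=1$. After finitely many steps we get $p_F\in L^r_{loc}(\cO)$ for all finite $r$. Then (\ref{weights}) gives the result. $\square$

\subsection{Proof of Theorem \ref{main}}\label{sect-proof}

\textbf{Step 1: absolute continuity.} Take $R=n2^{m-1}$. By Theorem \ref{rank} A and Lemma \ref{key}, for every $t>0$,
\[
\P(E\cap\{\det\sigma_F=0\})\le\P(E\cap\{\rho(\delta_j)>c_1t\})+\P(\Omega_{\delta_j}^c)+\sum_\nu\P(\Delta^\nu_R(\delta_j)<t).
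\]
The first two terms tend to zero as $j\to\infty$. By Lemma \ref{positive}, the last one does not depend on $j$ and tends to zero with $t$. So $\det\sigma_F>0$ a.s.\ on $E$, and part A follows from the Bouleau--Hirsch theorem.

\smallskip

\textbf{Step 2: choice of a good scale.} We turn to part B. Fix $R$ and $p$. By Lemma \ref{positive} we can choose $t>0$ such that $\P(\Delta_R^\nu(\delta)<t)\le2^{-(p+1)K}$ for all $\nu$ and $\delta$.

For a large integer $N$, consider the $N$ scales $\delta=2^{-j}$ with $N<j\le2N$. For fixed $\nu$, the intervals $J'_{\nu,2^{-j}}$ have disjoint interiors, so the variables $\Delta^\nu_R(2^{-j})$ are independent. The probability that at least $N/K$ of them are smaller than $t$ is at most $2^N2^{-(p+1)N}=2^{-pN}$. Hence, outside an event of probability $K2^{-pN}$, at least one of these scales satisfies $\min_\nu\Delta^\nu_R(\delta)\geq t$.

\smallskip

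\textbf{Step 3: negative moments.} By (\ref{hyp}), on $\{F\in\cO\}$ and outside an event of probability $O(2^{-pN})$, the following hold at all these $N$ scales: $\Omega_\delta$ occurs, $\rho(\delta)\le c_1t$, and $\lambda(\delta)\geq\delta^L$. We apply Lemma \ref{key} at the scale found in Step 2, which is at least $2^{-2N}$. This gives
\[
\P\big(F\in\cO,\ \mu_R<c_1t\,2^{-N(\bar w+L)}\big)=O(2^{-pN}).
\]
Thus $\P(F\in\cO,\ \mu_R<\epsilon)=O(\epsilon^{p/(\bar w+L)})$. Since $p$ is arbitrary, $1_{\{F\in\cO\}}\mu_R^{-1}$ has all moments, and this holds for every $R$. We conclude by Theorem \ref{rank} B and Lemma \ref{local}. $\square$

\subsection{Proofs of Corollary \ref{cor} and Proposition \ref{sharp}}\label{sect-compl}

\textbf{Proof of Corollary \ref{cor}.} We use expansions of types $(1,1)$ and $(2,2)$, with errors $\varepsilon_1$ and $\varepsilon_2$ and with coefficients $a(e_i)=a_i$ and $a(e_ie_j)=a_{i,j}$. We may assume that $\kappa\le1/2-3/q$.

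We apply (\ref{MP}) to the increments in $J_\delta$, keeping the others frozen, and then H\"older's inequality in time. This gives
\[
\big\|\,|D^2F-\E_{T,\delta}D^2F|_{L^2(J_\delta^2)}\big\|_p\le C\big\|\,|D^3F|_{L^2(J_\delta^3)}\big\|_p\le C\delta^{3/2-3/q}\le C\delta^{1+\kappa}.
\]
Hence $\|\varepsilon_2(\delta)\|_p=O(\delta^\kappa)$. In particular $a_{i,j}(\delta)\in L^p$ for small $\delta$.

For $\delta/2\le\delta'\le\delta$, comparing the two expansions on the smaller simplex gives
\[
|a_{i,j}(\delta)-a_{i,j}(\delta')|\le C(\varepsilon_2(\delta)+\varepsilon_2(\delta')).
\]
Summing over dyadic scales, we see that $a_{i,j}(\delta)$ stays bounded in $L^p$. Therefore $|D^2F|_{L^2(J_\delta^2)}$ is $O(\delta)$ in $L^p$. By (\ref{MP}) again, so is $|DF-\E_{T,\delta}DF|_{L^2(J_\delta)}$, and it follows that $\|\varepsilon_1(\delta)\|_p=O(\delta^\kappa)$.

Now (\ref{hyp}) holds with $\cO=B_r(y)$ by Markov's inequality, and Theorem \ref{main} B applies with $m=2$. $\square$

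\medskip

\textbf{Proof of Proposition \ref{sharp}.}
\textbf{A.} Choose $f\in C^k(\R)$ with $1\le f'\le2$ and with $f'',\dots,f^{(k)}$ bounded, such that $f^{(k)}$ is H\"older continuous on no interval. Let $F=f(W_T)$. With $J_\delta=[T-\delta,T]$ and $a(e_1)=f'(W_T)$, we have $\varepsilon=0$ and $\lambda\geq1$. For Corollary \ref{cor}, take $a_1=\E_{T,\delta}f'(W_T)$ and $a_{1,1}=\E_{T,\delta}f''(W_T)$.

The distribution function of $F$ is $\Phi\circ f^{-1}$, where $\Phi$ is a Gaussian distribution function. If $p_F$ were $C^{k-1+s}$ on an interval, then $f^{-1}$, and hence $f$, would be $C^{k+s}$ on an interval. This contradicts the choice of $f$.

\smallskip

\textbf{B.} Take $T=T_0=2$ and $J_\delta=[2-\delta,2]$. By the assumption on $\omega$, we can choose $\delta_j\downarrow0$ in $(0,1)$ such that
\[
\omega(\delta_j)\geq\delta_j^{1/j^2},\qquad r_{j+1}\geq r_j+1,\qquad\mbox{where }r_j^2=\frac2j\log\frac1{\delta_j}.
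\]
Let $\chi\in C_c^\infty((0,1))$ satisfy $0\le\chi\le1$ and $\chi=1$ on $[1/3,2/3]$. We set
\[
F=W_2-W_1-\sum_j\chi(W_1-r_j)\,(W_{2-\delta_j}-W_1).
\]
At most one term of the sum is non zero. The kernels of $D^kF$ are bounded by $C_k(1+\sup_s|W_s|)$, so $F\in\cap_k\D^{k,\infty}$.

Take $a(e_1)=1$, and let $j=j(\delta)$ be the first index with $\delta_j<\delta$. For $s\in J_\delta$ we have $|D_sF-1|\le1_{\{W_1\geq r_j\}}$. Hence
\[
\E\,\varepsilon(\delta)^p\le e^{-r_j^2/2}=\delta_j^{1/j}\le\omega(\delta_j)^j\le\omega(\delta)^j .
\]
Since $j(\delta)\to\infty$, we get $\|\varepsilon(\delta)\|_p\le\omega(\delta)$ for small $\delta$. The law of $F$ has a density by Theorem \ref{main} A.

On the event $\{W_1-r_j\in[1/3,2/3]\}$ we have $F=W_2-W_{2-\delta_j}$. Therefore
\[
\P(|F|\le\delta_j^{1/2})\geq c\,e^{-(r_j+1)^2/2}\geq c'e^{-r_j^2}=c'\delta_j^{2/j}.
\]
A density in $L^p$ near the origin, with $p>1$, would give the upper bound $C\delta_j^{(1-1/p)/2}$. This is impossible for large $j$. $\square$

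\section{Examples from stochastic equations}\label{sect-ex}

We identify vector fields with first order differential operators, and we define $V_{[\alpha]}$ from $V_0,\dots,V_d$ in the same way as $e_{[\alpha]}$.

\subsection{Stochastic Volterra equations}

Consider the It\^o equation in $\R^N$
\begin{equation}\label{Volterra}
X_t=x+\sum_{j=0}^d\int_0^t\sigma_j(t,r,X_r)\,dW^j_r,\qquad t\le T .
\end{equation}
We make the following assumptions.
\begin{itemize}
\item The $\sigma_j$ are measurable and smooth in $x$.
\item For some $\kappa\in(0,1/2]$, each $\partial_x^\gamma\sigma_j$, $|\gamma|\geq0$, is bounded and $\kappa$-H\"older in $t$, uniformly in $(r,x)$.
\item For $j=1,\dots,d$, $\sigma_j(T,r,\cdot)$ converges uniformly to a vector field $V_j$ as $r\uparrow T$, with no condition on the rate.
\end{itemize}
In general $X$ is neither a Markov process nor a semimartingale. Let $\pi:\R^N\to\R^n$ be the projection on the first $n$ coordinates. For $m\geq1$ and $y\in\R^n$, put
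\[
\Lambda_m(y)=\inf_{\pi z=y}\ \inf_{|\xi|=1}\ \sum_{\ell\le m}\ \sum_{\alpha\in\{1,\dots,d\}^\ell}\<\pi V_{[\alpha]}(z),\xi\>^2 .
\]

\begin{proposition}\label{prop-Volterra}
For every $m$, the law of $\pi X_T$ has a $C^\infty$ density on the open set $\{\Lambda_m>0\}$.
\end{proposition}

The example in \cite[Section 3]{BC} is the case $m=2$, with coefficients which do not depend on $(t,r)$.

\medskip

\textbf{Proof.} By interpolation, all the derivatives of $\sigma_j(T,r,\cdot)$ converge uniformly, and $V_j\in C_b^\infty$. So $\Lambda_m$ is Lipschitz continuous.

Since the coefficients and their derivatives in $x$ are bounded, the Picard iteration of \cite[Theorem 2.2.2]{N} applies. It shows that $X_t\in\cap_k\D^{k,\infty}$, and that the kernels $D^\alpha_sX_t$ are bounded in every $L^p$, uniformly in $s$ and $t$. For $s_1<\dots<s_\ell\le t$, they satisfy
\begin{equation}\label{DX}
D^\alpha_sX_t=D^{\alpha'}_{s'}\big[\sigma_{\alpha_\ell}(t,s_\ell,X_{s_\ell})\big]+\sum_{j=0}^d\int_{s_\ell}^tD^\alpha_s\big[\sigma_j(t,r,X_r)\big]dW^j_r ,
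\end{equation}
where the primes indicate that the last entry is removed.

Below, $f$ is a smooth function whose derivatives of positive order are bounded, and constants depend on $f$ only through these bounds. From (\ref{Volterra}), (\ref{DX}), Burkholder's inequality and the chain rule, we get
\begin{equation}\label{holder}
\|D^\alpha_sf(X_t)-D^\alpha_sf(X_u)\|_p\le C|t-u|^\kappa,\qquad s_\ell\le u\le t .
\end{equation}
This includes the case $\ell=0$.

Put $V_j(r)=\sigma_j(T,r,\cdot)$. We claim that, for $T-\delta\le s_1<\dots<s_\ell\le t\le T$,
\begin{equation}\label{claim}
\big\|D^\alpha_sf(X_t)-\big(V_{\alpha_1}(s_1)\cdots V_{\alpha_\ell}(s_\ell)f\big)(X_T)\big\|_p\le C\delta^\kappa .
\end{equation}
For $\ell=0$ this is (\ref{holder}). For $\ell\geq1$, write
\[
D^\alpha_sf(X_t)=D^{\alpha'}_{s'}\big[\nabla f(X_t)\,D^{\alpha_\ell}_{s_\ell}X_t\big]
\]
and expand by the Leibniz rule. In each term, (\ref{holder}) allows us to replace $\nabla f(X_t)$ by $\nabla f(X_{s_\ell})$, and (\ref{DX}) allows us to replace $D^{\alpha_\ell}_{s_\ell}X_t$ by $\sigma_{\alpha_\ell}(T,s_\ell,X_{s_\ell})$. Each replacement costs $O(\delta^\kappa)$ in $L^p$. What remains is $D^{\alpha'}_{s'}[(V_{\alpha_\ell}(s_\ell)f)(X_{s_\ell})]$, and (\ref{claim}) follows by induction on $\ell$.

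We apply Theorem \ref{main} to $F=\pi X_T$, with the types $(\ell,\ell)$ for $\ell\le m$, the windows $[T-\delta,T]$, and
\[
a(e_\alpha)=(V_{\alpha_1}\cdots V_{\alpha_\ell}\pi)(X_T).
\]
Then $[a]_\alpha=\pi V_{[\alpha]}(X_T)$, so $\lambda(\delta)\geq\Lambda_m(F)$. By (\ref{claim}), each error is bounded by a variable which is $O(\delta^\kappa)$ in every $L^p$, plus a deterministic quantity which tends to zero. Hence (\ref{hyp}) holds for $\cO=\{\Lambda_m>\lambda_*\}$, for every $\lambda_*>0$. Since $k$ is arbitrary, the density is smooth. $\square$

\subsection{Diffusions and brackets with the drift}

We check that the classical theorem is included. Let $V_i\in C_b^\infty(\R^n;\R^n)$, let $dX=\sum_{i=0}^dV_i(X)\circ dW^i$ with $X_0=x$, and let $Y$ be the Jacobian of the flow. Suppose that the vectors $V_{[\alpha]}(x)$, $\alpha\in\cA_{1,w}$, span $\R^n$ for some $w$. This is the parabolic H\"ormander condition, at the starting point only.

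Take $F=X_T$ and one expansion of type $(1,w)$, with windows $[0,\delta]$ and
\[
a(e_\gamma)=Y_T\,(V_{\gamma_1}\cdots V_{\gamma_r}\mathrm{id})(x),\qquad\|\gamma\|\le w .
\]
Then $[a]_\alpha=Y_TV_{[\alpha]}(x)$, so $\lambda(\delta)\geq c|Y_T^{-1}|^{-2}$. Recall that $D^j_sX_T=Y_TY_s^{-1}V_j(X_s)$, and that for every smooth vector field $V$
\[
d\big(Y_s^{-1}V(X_s)\big)=\sum_{i=0}^dY_s^{-1}[V_i,V](X_s)\circ dW^i_s .
\]
Iterating this formula gives $D^j_sX_T=a(U^j_s)+O(s^{w/2})$ in every $L^p$. So $\|\varepsilon(\delta)\|_p=O(\delta^{1/2})$. By Remark \ref{rem-rate}, $X_T$ has a smooth density on $\R^n$. In this case $m=1$, the rank criterion plays no role, and the argument is essentially that of \cite{KS}.

\appendix
\section{Two small ball lemmas}\label{app}

The first lemma is due to Kusuoka and Stroock \cite[Appendix]{KS}, who prove a stronger, exponential bound. We recall how the form used here follows from Norris' lemma.

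\begin{lemma}\label{KSlemma}
Let $B$ be a Brownian motion of any finite dimension, let $S^\gamma_s(B)$ be the iterated Stratonovich integrals of $(s,B_s)$ starting from time $0$, and let
\[
\Xi=\min_{|c|=1}\int_0^1\Big(\sum_{\|\gamma\|\le w}c_\gamma S^\gamma_s(B)\Big)^2ds .
\]
Then $\P(\Xi\le\epsilon)=O(\epsilon^\infty)$.
\end{lemma}

\textbf{Proof.} Fix a unit vector $c$, extended by zero to all words, and put $Y^\gamma=\sum_\beta c_{\beta\gamma}S^\beta(B)$. Then
\[
dY^\gamma=\sum_{i\geq1}Y^{i\gamma}dB^i+\Big(Y^{0\gamma}+\frac12\sum_{i\geq1}Y^{ii\gamma}\Big)ds .
\]
Let $|\cdot|$ be the norm of $L^2([0,1])$. Norris' lemma (\cite[Lemma 2.3.2]{N}) says that if such an It\^o process is small in this norm, then so are its drift and diffusion coefficients, up to a fixed power and outside an event of negligible probability. Applying it finitely many times, we find $\theta>0$ such that, uniformly in $c$,
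\[
\P\big(|Y^\emptyset|\le\epsilon,\ \max_\gamma|Y^\gamma|>\epsilon^\theta\big)=O(\epsilon^\infty).
\]
Since $c_\gamma=Y^\gamma-\sum_{\beta\neq\emptyset}c_{\beta\gamma}S^\beta(B)$, downward induction on the weight of $\gamma$ gives
\[
1=|c|\le C\big(1+\max_{\|\beta\|\le w}|S^\beta(B)|\big)^w\max_\gamma|Y^\gamma| .
\]
Hence $\P(|Y^\emptyset|\le\epsilon)=O(\epsilon^\infty)$ uniformly in $c$. The map $c\mapsto Y^\emptyset$ has a Lipschitz constant with all moments, so a union bound over an $\epsilon^2$-net of the sphere completes the proof. $\square$

\medskip

The second lemma goes in the opposite direction: a tensor of low rank has large small ball probabilities. Let $Z_1,\dots,Z_r$ be independent Brownian motions. For $M\in H^{\otimes(r+1)}$, let $M(Z)\in H$ be the Wiener integral of $M$ against $Z_1,\dots,Z_r$ in its first $r$ variables.

\begin{lemma}\label{lowrank}
There is $c_R>0$ with the following property. If $|M|\le u$ and $|M-M_0|\le v$ for some $M_0\in\Sigma_R^{r+1}$, then
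\[
\P\big(|M(Z)|\le4^r(tu+v)\big)\geq(c_Rt^R)^r,\qquad0<t\le1 .
\]
In particular, if $M$ is in the closure of $\Sigma_R^{r+1}$, then $\P(|M(Z)|\le t)$ is not $O(t^\infty)$.
\end{lemma}

\textbf{Proof.} We use induction on $r$. For $r=0$ we have $M_0=0$, and the claim is clear.

Let $r\geq1$. We write each term of $M_0$ as $P((h_i)_{i\in I})\,Q((h_i)_{i\notin I})$ with $r+1\notin I$. Let $V\subset H$ be the span of the vectors $P$ for which $I=\{1\}$, so that $\dim V\le R$. Decompose the white noise $Z_1$ as $z+z^\perp$, where $z$ is a standard Gaussian vector of $V$ and $z^\perp$ is an independent white noise on $V^\perp$.

Contracting in the first variable, put $M'=M(z)+M(z^\perp)$ and $M_0'=M_0(z^\perp)$. The terms of $M_0$ with $I=\{1\}$ vanish in $M_0'$, and the other terms remain products. So $M_0'\in\Sigma_R^r$.

By Chebyshev's inequality, with probability at least $1/2$ we have both $|M(z^\perp)|\le2u$ and $|(M-M_0)(z^\perp)|\le2v$. Independently, $|z|\le t$ with probability at least $2c_Rt^R$. When all of this happens,
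\[
|M'|\le3u,\qquad|M'-M_0'|\le tu+2v .
\]
We apply the induction hypothesis to $M'$, conditionally on $Z_1$, and we use $4^{r-1}(3tu+tu+2v)\le4^r(tu+v)$. This proves the inequality. For the last assertion, take $u=1+|M|$ and $v=t$. $\square$

\end{document}
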